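\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=0pt}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{On the spectrum of differential operators under\\ arbitrary Riemannian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To an infinite sheeted Riemannian covering $p\colon M_2\to M_1$ we assign a constant $\kappa(p)$, which vanishes exactly when $p$ is amenable. We prove that, after taking square roots, the whole spectrum of a non-negative Schr\"odinger operator on $M_1$ lies within distance $\kappa(p)$ of the essential spectrum of its lift, and that this constant is optimal for every covering. The manifolds need not be complete. We also give estimates for Dirac operators and for operators of any order, which contain the inclusion theorem of Polymerakis as the case $\kappa(p)=0$. Finally, we show that for general Friedrichs extensions the inclusion of spectra fails, even under an infinite cyclic covering.
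\end{abstract}

\section{Introduction}

The lift of a differential operator under a Riemannian covering looks locally like the original operator, but the two spectra can be quite different. One would like to know which properties of the covering control this difference. Here we study how far the spectrum on the base can lie from the essential spectrum on the covering space.

Let $p\colon M_2\to M_1$ be an infinite sheeted Riemannian covering of connected, possibly non-complete manifolds without boundary. By a Schr\"odinger operator on $M_1$ we mean an operator $S_1=\Delta+V$, with $\Delta=d^*d$ and $V$ smooth and real, which is bounded from below on $C_c^\infty(M_1)$. We write $S_2$ for its lift. The spectrum $\sigma$, the essential spectrum $\sigma_{\ess}$ and their bottoms $\lambda_0$ and $\lambda_0^{\ess}$ refer to the Friedrichs extensions. This covers Dirichlet problems, by passing to the interior.

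Brooks \cite{Br1,Br2} discovered that, for the Laplacian, the equality $\lambda_0(S_1)=\lambda_0(S_2)$ is tied to the amenability of $p$. After work of B\'erard and Castillon \cite{BC}, the equality was obtained for all amenable coverings by Ballmann, Matthiesen and Polymerakis \cite{BMP}. Polymerakis \cite[Theorem 1.1]{P1} passed from the bottom to the whole spectrum. He showed that if $p$ is amenable and $D_1$ is an essentially self-adjoint differential operator, then
\begin{equation}\label{old}
\sigma(\overline D_1)\subset\sigma_{\ess}(D_2')
\end{equation}
for every self-adjoint extension $D_2'$ of its lift. This applies to Schr\"odinger operators when $M_1$ is complete. For Friedrichs extensions, and so for non-complete manifolds, he obtained the weaker conclusion $\lambda_0^{\ess}(D_2^{(F)})\le\lambda_0(D_1^{(F)})$ \cite[Theorem 1.2]{P1}.

Later work has concentrated on the bottom of the spectrum. Its preservation implies amenability when $\lambda_0(S_1)\notin\sigma_{\ess}(S_1)$ \cite{P2}; see also the survey \cite{BP1} and, for orbifolds, \cite{BP2}. The quantitative results on non-amenable coverings that we know of concern the bottom as well. For instance, over a closed manifold, Sunada \cite{Sun} compared it with the square of a Kazhdan distance.

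In this paper we remove the amenability assumption from (\ref{old}), at the cost of an error term. For Schr\"odinger operators we find the best constant in this term, and we remove completeness as well. For a function or section $u$ on $M_2$, set
\[
|u|_p(x):=\Big(\sum_{y\in p^{-1}(x)}|u(y)|^2\Big)^{1/2},\qquad x\in M_1.
\]
We define $\kappa(p)\in[0,+\infty]$ as the infimum of all $\kappa>0$ with the following property: for any compact $K\subset M_1$ and $L\subset M_2$, there exists a real $u\in C_c^\infty(M_2\smallsetminus L)$ with
\begin{equation}\label{def}
|du|_p<\kappa\,|u|_p\quad\text{at every point of }K.
\end{equation}
For $\Sigma\subset[0,+\infty)$, let $\sqrt\Sigma:=\{\sqrt\mu:\mu\in\Sigma\}$. Our main result is the following.

\begin{theorem}\label{main}
If $S_1$ is a non-negative Schr\"odinger operator on $M_1$, then
\begin{equation}\label{est}
\dist\big(\sqrt\lambda,\sqrt{\sigma_{\ess}(S_2)}\big)\le\kappa(p)\quad\text{for all }\lambda\in\sigma(S_1).
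\end{equation}
For every covering, $\kappa(p)$ is the smallest constant with this property. In fact,
\begin{equation}\label{dual}
\kappa(p)^2=\sup_{S_1}\big(\lambda_0^{\ess}(S_2)-\lambda_0(S_1)\big),
\end{equation}
where $S_1$ runs over all Schr\"odinger operators on $M_1$, or only over those with compactly supported potential.
\end{theorem}

Thus the bottom is the worst case. If $\lambda_0^{\ess}(S_2)\le\lambda_0(S_1)+\kappa^2$ for every potential, then each $\lambda$ in the spectrum of a non-negative $S_1$ is within $2\kappa\sqrt\lambda+\kappa^2$ of $\sigma_{\ess}(S_2)$. The optimality refers to all potentials at once; for a particular operator the distance may be smaller.

The next theorem relates $\kappa(p)$ to familiar invariants. If $M_1$ is complete, we fix $x\in M_1$ and $o\in p^{-1}(x)$, and consider the growth rate
\[
\delta(p):=\limsup_{r\to\infty}\frac1r\log\#\big(p^{-1}(x)\cap B(o,r)\big).
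\]
We write $\lambda_0^{\ess}(M_2)$ for the bottom of the essential spectrum of the Laplacian on $M_2$.

\begin{theorem}\label{size}
The constant $\kappa(p)$ has the following properties.
\begin{enumerate}
\item $\kappa(p)=0$ if and only if $p$ is amenable.
\item If $M_1$ is complete, then $\kappa(p)\le\delta(p)/2$.
\item If $M_1$ is closed, then $\lambda_0^{\ess}(M_2)\le\kappa(p)^2\le C\lambda_0^{\ess}(M_2)$, where $C$ depends only on $M_1$.
\end{enumerate}
\end{theorem}

We prove (\ref{est}) also for Schr\"odinger operators on vector bundles (Theorem \ref{bundle}), and in particular for magnetic ones. For amenable coverings this gives the full inclusion of spectra in the non-complete case, where \cite{P1} compares only the bottoms.

\begin{corollary}\label{amenable}
If $p$ is amenable, then $\sigma(S_1)\subset\sigma_{\ess}(S_2)$ for every Schr\"odinger operator $S_1$, whether or not $M_1$ is complete. The same holds for $S_1=\nabla^*\nabla+W$, where $\nabla$ is a metric connection on a vector bundle and $W$ is a smooth field of symmetric endomorphisms which is bounded from below.
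\end{corollary}

One might expect the same for every Friedrichs extension. This is false, and on vector bundles the lower bound on $W$ cannot be replaced by a lower bound on the operators.

\begin{theorem}\label{counter}
There exist an infinite cyclic Riemannian covering of a surface $M_1$ and an operator $D_1=\nabla^*\nabla+W$ on a Hermitian bundle of rank two over $M_1$, such that $D_1$ and its lift $D_2$ are symmetric and bounded from below, but their Friedrichs extensions satisfy $\sigma(D_1^{(F)})\not\subset\sigma(D_2^{(F)})$.
\end{theorem}

We say that a first order operator $T$ has \emph{symbol bounded by one} if $|[T,f]\eta|\le|df|\,|\eta|$ pointwise, for all smooth real functions $f$ and smooth sections $\eta$. Dirac operators are examples.

\begin{theorem}\label{dirac}
Assume that $M_1$ is complete. If $D_1$ is a symmetric first order operator with symbol bounded by one, then
\[
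\dist(\lambda,\sigma_{\ess}(\overline D_2))\le\kappa(p)\quad\text{for all }\lambda\in\sigma(\overline D_1).
\]
Moreover, (\ref{est}) holds for the Hodge Laplacian on forms of any fixed degree.
\end{theorem}

Our last result is set in the generality of \cite{P1}. The manifolds may now have smooth boundary, and $\kappa(p)$ is then the constant of the covering between the interiors. Let $D_1$ be a differential operator of order at most $l$, with $l\ge1$, on a Riemannian or Hermitian bundle over $M_1$ with a connection $\nabla$. Its domain $\D(D_1)$ consists of the compactly supported smooth sections with $a\nabla_n\eta+b\eta=0$ on $\partial M_1$. Here $n$ is the inward normal and $a,b$ are given functions. The domain of the lift $D_2$ is defined by the lifted condition.

\begin{theorem}\label{general}
For any compact $K\subset M_1$ there exists a constant $C>0$, independent of the covering, such that
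\[
\dist(\lambda,\sigma_{\ess}(D_2'))\le(1+C\kappa(p))\,\|(D_1-\lambda)\eta\|_{L^2}+C\kappa(p)\,\|\eta\|_{H^{l-1}}
\]
for every self-adjoint extension $D_2'$ of $D_2$, every $\lambda\in\R$, and every $\eta\in\D(D_1)$ supported in $K$ with $\|\eta\|_{L^2}=1$.
\end{theorem}

For amenable coverings the terms involving $C$ vanish, and (\ref{old}) follows by letting $\eta$ run through approximate eigensections.

Several of our tools are borrowed. Cutting off lifted sections is the method of \cite{Br2,BC,BMP,P1}, the function $|u|_p$ is the pushdown of \cite{BMP}, and renormalization by a positive eigenfunction is used as in \cite{Br2,Sul,P1}. Locating the spectrum through the growth of a generalized eigenfunction goes back to Shnol (see \cite{BD}). Theorem \ref{size}(ii) adapts the test functions with which Brooks \cite{Br0} bounded $\lambda_0^{\ess}$ by the volume growth. A parallel bound for equivariant maps to a Hilbert sphere appears in the work of Besson, Courtois and Gallot \cite{BCG}. Theorem \ref{size}(iii) is a relative of Sunada's estimate.

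There are two new points. The first is the duality (\ref{dual}), which turns information on the bottom of the spectrum into the pointwise condition (\ref{def}). The second concerns non-complete manifolds, where compactly supported approximate eigenfunctions need not exist. There we solve the resolvent equation on $M_2$ and push the solution down.

Section \ref{prelim} collects the background. In Section \ref{constant} we give a dual description of $\kappa(p)$. Section \ref{spectrum} contains the proofs of Theorems \ref{main}, \ref{size}(i), \ref{dirac}, \ref{general} and Corollary \ref{amenable}. The proof of Theorem \ref{size} is completed in Section \ref{complete}, and Section \ref{examples} contains applications, examples and the proof of Theorem \ref{counter}.

\section{Preliminaries}\label{prelim}

Manifolds are connected and, except in Subsection \ref{partition}, have no boundary. Functions are real valued unless we say otherwise. We write $|\cdot|$ for pointwise norms and $\|\cdot\|$ for Hilbert space norms. The distance to the empty set is $+\infty$. When proving an upper bound in terms of $\kappa(p)$, we may assume that $\kappa(p)$ is finite.

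\begin{lemma}\label{weyl}
Let $A$ be self-adjoint, $\lambda\in\R$, and let $v_n\in\D(A)$ be unit vectors converging weakly to zero. Then $\dist(\lambda,\sigma_{\ess}(A))\le\liminf_n\|(A-\lambda)v_n\|$.
\end{lemma}

\begin{proof}
If $0<r<\dist(\lambda,\sigma_{\ess}(A))$, then the spectral projection $P$ of $[\lambda-r,\lambda+r]$ has finite rank. Hence $Pv_n\to0$, and $\|(A-\lambda)v_n\|\ge r\|v_n-Pv_n\|\to r$.
\end{proof}

The next lemma is a standard consequence of the polar decomposition (see \cite[Chapter 5]{Th}).

\begin{lemma}\label{susy}
Let $T$ be a closed, densely defined operator between Hilbert spaces. Then the operator $B(v',v''):=(T^*v'',Tv')$, with domain $\D(T)\oplus\D(T^*)$, is self-adjoint. A number $a>0$ belongs to $\sigma(B)$ if and only if $a^2\in\sigma(T^*T)$, and the same is true for the essential spectra.
\end{lemma}

We need two known facts on Schr\"odinger operators, neither of which requires completeness. For the first see \cite{Sul} and \cite[Theorem 3.1]{BP1}. For the second see the introduction and the appendix of \cite{BP1}, or \cite{BP2}.

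\begin{proposition}\label{known}
Let $S$ be a Schr\"odinger operator on a Riemannian manifold $M$.
\begin{enumerate}
\item There exists a positive $\varphi\in C^\infty(M)$ with $S\varphi=\lambda_0(S)\varphi$.
\item $\lambda_0^{\ess}(S)=\sup_L\inf\{\langle Sf,f\rangle:f\in C_c^\infty(M\smallsetminus L),\ \|f\|=1\}$, where $L$ runs over the compact subsets of $M$.
\end{enumerate}
\end{proposition}

For a metric connection $\nabla$ and a smooth function $\varphi$, we have $|\nabla(\varphi\eta)|^2=\varphi^2|\nabla\eta|^2+\langle d\varphi,d(\varphi|\eta|^2)\rangle$. So compactly supported smooth sections satisfy
\begin{equation}\label{renorm}
\int_M|\nabla(\varphi\eta)|^2=\int_M\big(\varphi^2|\nabla\eta|^2+\varphi(\Delta\varphi)|\eta|^2\big).
\end{equation}

We now discuss first order operators. Here $L^2$-spaces, adjoints and the Sobolev space $H_0^1(M)$ may be taken with respect to any measure with smooth positive density. Let $T$ be a first order operator from a bundle $E$ to a bundle $F$, with symbol bounded by one. Its principal symbol is smooth, but its zero order coefficient is only required to be continuous. The formal adjoint $T^{\ad}$ has the same properties. We say that $T$ is of \emph{gradient type} if $T\eta=(\nabla\eta,U\eta)$, where $\nabla$ is a metric connection and $U$ is a continuous field of endomorphisms of $E$.

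Let $\overline T$ be the closure of $T$ on $\Gamma_c(E)$. The \emph{maximal domain} of $T$ consists of all $v\in L^2(E)$ for which $\omega\mapsto\langle v,T^{\ad}\omega\rangle$ is $L^2$-bounded on $\Gamma_c(F)$, that is, $Tv\in L^2(F)$ weakly. We use three standard facts. Compactly supported elements of the maximal domain belong to $\D(\overline T)$, by Friedrichs' mollifier lemma. The maximal domain is stable under multiplication by compactly supported Lipschitz functions $h$, and $|T(hv)|\le|h||Tv|+|dh||v|$. Finally, if a sequence in $\D(\overline T)$ is bounded in the graph norm and converges in $L^2$, then its limit lies in $\D(\overline T)$.

Part (i) of the next lemma is classical. Part (ii) is a version of the ideal property of $H_0^1$ (compare \cite[Chapter 2]{Ou}).

\begin{lemma}\label{domain}
An element $v$ of the maximal domain of $T$ belongs to $\D(\overline T)$ in each of the following cases:
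\begin{enumerate}
\item $M$ is complete;
\item $T$ is of gradient type and $|v|\le f$ for some $f\in H_0^1(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There exist compactly supported Lipschitz functions $0\le h_k\le1$ with $|dh_k|\le1$ and $h_k\to1$ pointwise. The sections $h_kv\in\D(\overline T)$ are bounded in the graph norm and converge to $v$ in $L^2$.

(ii) Choose $\beta\in C_c^\infty(\R)$ with $0\le\beta\le1$ and $\beta(0)=1$. Set $v_j:=\beta(j^{-1}\log|v|)\,v$, with $v_j:=0$ where $v=0$. The chain rule and Kato's inequality $|d|v||\le|\nabla v|$ show that $v_j$ is in the maximal domain and that $|Tv_j|\le(1+\max|\beta'|)|Tv|$. Since $v_j\to v$ in $L^2$, it suffices to show that each $v_j$ is in $\D(\overline T)$.

Fix $j$. There exists $\varepsilon>0$ such that $|v_j|\le1/\varepsilon$ everywhere and $f\ge|v|\ge\varepsilon$ where $v_j\ne0$. Choose $f_k\in C_c^\infty(M)$ converging to $f$ in $H^1$ and almost everywhere, and set $h_k:=\min\{1,|f_k|/\varepsilon\}$. Then $h_kv_j\in\D(\overline T)$, $h_kv_j\to v_j$ in $L^2$, and $\|T(h_kv_j)\|\le\|Tv_j\|+\varepsilon^{-2}\|df_k\|$ is bounded in $k$.
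\end{proof}

From now on, $p\colon M_2\to M_1$ is an infinite sheeted Riemannian covering. Bundles, operators and measures on $M_2$ are lifted from $M_1$. For a section $\zeta$ of $E_2=p^*E_1$, we write $p_*\zeta(x):=\sum_{y\in p^{-1}(x)}\zeta(y)$ when the sum is finite. The map $\zeta\mapsto|\zeta|_p$ from $L^2(E_2)$ to $L^2(M_1)$ preserves norms and is $1$-Lipschitz. If $\zeta\in\Gamma_c(E_2)$, then $|\zeta|_p^2$ is smooth and compactly supported, $|\zeta|_p$ is Lipschitz, and $|d|\zeta|_p|\le|\nabla\zeta|_p$ almost everywhere for any metric connection. By approximation, if $T_1$ is of gradient type, then
\begin{equation}\label{push}
|\zeta|_p\in H_0^1(M_1)\quad\text{and}\quad\|d|\zeta|_p\|\le\|\overline T_2\zeta\|\qquad\text{for all }\zeta\in\D(\overline T_2).
\end{equation}

The group $\pi_1(M_1,x_0)$ acts transitively from the right on $X:=p^{-1}(x_0)$ by path lifting, and $p$ is \emph{amenable} if $\ell^\infty(X)$ has an invariant mean. Let $\mathcal U$ be the set of finitely supported, non-negative unit vectors of $\ell^2(X)$. For $\xi\in\mathcal U$ and a finite $G\subset\pi_1(M_1,x_0)$, set
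\[
\osc_G\xi:=\max_{g\in G}\Big(\sum_{y\in X}|\xi(y\cdot g)-\xi(y)|^2\Big)^{1/2}.
\]
Then $p$ is amenable if and only if there exist $\xi_n\in\mathcal U$ with $\osc_G\xi_n\to0$ for every finite $G$. Indeed, normalized characteristic functions of F\o lner sets give such a sequence (see \cite[Section 2]{BC}), and conversely any weak-$*$ limit point of $(\xi_n^2)$ is an invariant mean.

\section{The constant of a covering}\label{constant}

We first normalize the functions in (\ref{def}).

\begin{lemma}\label{normal}
Let $\kappa>\kappa(p)$, and let $K\subset M_1$ and $L\subset M_2$ be compact. Then there exists $\chi\in C_c^\infty(M_2\smallsetminus L)$ such that $|\chi|_p\le1$ on $M_1$, while $|\chi|_p=1$ and $|d\chi|_p\le\kappa$ on $K$.
\end{lemma}

\begin{proof}
Let $u$ satisfy (\ref{def}). The function $f:=|u|_p$ is smooth and positive on an open set $\Omega\supset K$. Choose $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$ and $\psi=1$ near $K$, and set $\chi:=u\cdot((\psi/f)\circ p)$. Then $|\chi|_p=\psi$. Near $K$ we therefore have $p_*(\chi\,d\chi)=0$ and $u=\chi\cdot(f\circ p)$, which gives $|du|_p^2=|df|^2+f^2|d\chi|_p^2$. The claim follows from (\ref{def}).
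\end{proof}

For a compactly supported Borel probability measure $\mu$ on $M_1$, let $\Lambda(\mu)$ be the supremum of all $c\ge0$ for which there exists a compact $L\subset M_2$ with
\begin{equation}\label{coercive}
\int_{M_1}|du|_p^2\,d\mu\ge c\int_{M_1}|u|_p^2\,d\mu\quad\text{for all }u\in C_c^\infty(M_2\smallsetminus L).
\end{equation}

\begin{lemma}\label{minimax}
We have $\kappa(p)^2=\sup_\mu\Lambda(\mu)$.
\end{lemma}

\begin{proof}
Integrating the square of (\ref{def}), with $K=\supp\mu$, shows that $\Lambda(\mu)\le\kappa(p)^2$.

Conversely, let $0<c<\kappa(p)^2$. Then there exist compact sets $K$ and $L$ such that none of the functions
\[
F_u:=c|u|_p^2-|du|_p^2,\qquad u\in C_c^\infty(M_2\smallsetminus L),
\]
is positive everywhere on $K$. The same is true for finite sums $\sum_jF_{u_j}$. To see this, consider
\[
u_\varepsilon:=\Big(\varepsilon^2+\sum_ju_j^2\Big)^{1/2}-\varepsilon\in C_c^\infty(M_2\smallsetminus L).
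\]
We have $|du_\varepsilon|^2\le\sum_j|du_j|^2$. Moreover, $|u_\varepsilon|_p^2\to\sum_j|u_j|_p^2$ uniformly as $\varepsilon\to0$, since a compact subset of $M_2$ meets the fibers in a bounded number of points. If $\sum_jF_{u_j}$ were positive on $K$, then so would be $F_{u_\varepsilon}$ for small $\varepsilon$.

These sums thus form a convex cone in $C(K)$ which is disjoint from the open convex cone of positive functions. By the theorems of Hahn--Banach and Riesz, there exists a probability measure $\mu$ on $K$ with $\int F_u\,d\mu\le0$ for all $u$. This is (\ref{coercive}).
\end{proof}

The measure obtained in this way may be singular. We smooth it by averaging over diffeomorphisms close to the identity.

\begin{lemma}\label{smooth}
Let $K\subset M_1$ be compact and $\varepsilon>0$. There exist an open set $\Omega\supset K$ and a smooth function $\Theta\ge0$ on $\Omega\times M_1$, both independent of $p$, with the following properties.
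\begin{enumerate}
\item $\Theta(x,x)>0$ for all $x\in\Omega$.
\item For any probability measure $\mu$ on $K$, the function $\rho:=\int\Theta(x,\cdot)\,d\mu(x)$ is a compactly supported smooth probability density, and $\Lambda(\rho\,d\!\Vol)\ge\Lambda(\mu)/(1+\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega\supset K$ be open and relatively compact. Choose compactly supported vector fields $Y_1,\dots,Y_N$ which span the tangent space at each point of $\overline\Omega$. For $t\in\R^N$, let $\Phi_t$ be the time one map of the flow of $\sum_jt_jY_j$. If $r>0$ is small, then $|d\Phi_t|^2\le1+\varepsilon$ in operator norm for $|t|\le r$, and $(t,x)\mapsto(x,\Phi_t(x))$ is a submersion from $\{|t|<r\}\times\Omega$ to $\Omega\times M_1$.

Let $\vartheta$ be a smooth probability density with compact support in $\{|t|<r\}$ and $\vartheta(0)>0$. Integration along the fibers of the submersion gives a smooth $\Theta\ge0$ such that
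\begin{equation}\label{kernel}
\int f(\Phi_t(x))\,\vartheta(t)\,dt=\int_{M_1}\Theta(x,z)f(z)\,d\!\Vol(z)
\end{equation}
for all $x\in\Omega$ and all continuous $f$. Since $\vartheta(0)>0$, we have (i). By (\ref{kernel}), $\rho$ is a smooth probability density supported in the compact set $\bigcup_{|t|\le r}\Phi_t(K)$.

The flows lift to $M_2$. We obtain diffeomorphisms $\tilde\Phi_t$, depending smoothly on $t$, which map $p^{-1}(x)$ bijectively onto $p^{-1}(\Phi_t(x))$. Assume that $\mu$ satisfies (\ref{coercive}) for some $c$ and $L$, and consider the compact set $L':=\bigcup_{|t|\le r}\tilde\Phi_t(L)$. For $u\in C_c^\infty(M_2\smallsetminus L')$ and $|t|\le r$, the function $u_t:=u\circ\tilde\Phi_t$ lies in $C_c^\infty(M_2\smallsetminus L)$, and
\[
|u_t|_p^2=|u|_p^2\circ\Phi_t,\qquad|du_t|_p^2\le(1+\varepsilon)\,|du|_p^2\circ\Phi_t.
\]
Apply (\ref{coercive}) to $u_t$ and integrate against $\vartheta(t)\,dt$. By (\ref{kernel}), the measure $\rho\,d\!\Vol$ satisfies (\ref{coercive}) with $c/(1+\varepsilon)$ and $L'$.
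\end{proof}

The last two lemmas have the following consequence.

\begin{corollary}\label{weight}
If $0<c<\kappa(p)^2$, then there exist a probability density $\rho\in C_c^\infty(M_1)$ and a compact $L\subset M_2$ such that
\[
\int_{M_2}|du|^2\,(\rho\circ p)\ge c\int_{M_2}u^2\,(\rho\circ p)\quad\text{for all }u\in C_c^\infty(M_2\smallsetminus L).
\]
\end{corollary}

\begin{proposition}\label{potential}
If $0<c'<\kappa(p)^2$, then there exists $V\in C_c^\infty(M_1)$ such that $S_1=\Delta+V$ satisfies $\lambda_0^{\ess}(S_2)-\lambda_0(S_1)>c'$.
\end{proposition}

\begin{proof}
Choose $c'<c<\kappa(p)^2$, and let $\rho$ and $L$ be as in Corollary \ref{weight}. For $\varepsilon>0$, set
\[
\varphi:=(\rho+\varepsilon)^{1/2},\qquad V:=-\frac{\Delta\varphi}{\varphi}-\frac{c\rho}{\varphi^2}\in C_c^\infty(M_1).
\]
By (\ref{renorm}), for $f\in C_c^\infty(M_1)$ we have
\[
\langle S_1(\varphi f),\varphi f\rangle=\int_{M_1}\big((\rho+\varepsilon)|df|^2-c\rho f^2\big).
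\]
The lifted identity holds on $M_2$, and shows that $S_2$ is non-negative on $C_c^\infty(M_2\smallsetminus L)$. Hence $\lambda_0^{\ess}(S_2)\ge0$, by Proposition \ref{known}(ii). On the other hand, fix $f\in C_c^\infty(M_1)$ with $f=1$ near $\supp\rho$. Then
\[
\lambda_0(S_1)\le\frac{\varepsilon\|df\|^2-c}{1+\varepsilon\|f\|^2},
\]
which is less than $-c'$ for small $\varepsilon$.
\end{proof}

\section{Spectrum of operators under coverings}\label{spectrum}

\subsection{Operators of arbitrary order}\label{partition}

In this subsection the manifolds may have boundary. We fix an interior point $x_0$ of $M_1$ and keep the notation $X$, $\mathcal U$ and $\osc_G$ of Section \ref{prelim}.

\begin{lemma}\label{vector}
For any finite $G\subset\pi_1(M_1,x_0)$ there exists $R>0$, independent of $p$, with the following property. For any $\kappa>\kappa(p)$ and any finite $Y\subset X$, some $\xi\in\mathcal U$ vanishes on $Y$ and satisfies $\osc_G\xi\le R\kappa$.
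\end{lemma}

\begin{proof}
Represent the elements $g\in G$ by smooth loops $\gamma_g$ in the interior of $M_1$, and let $R$ bound their lengths. Apply Lemma \ref{normal} to the union of these loops and to $L=Y$. The restriction $\xi$ of $|\chi|$ to $X$ belongs to $\mathcal U$ and vanishes on $Y$. The lifts of $\gamma_g$ pass at each time through each point of the corresponding fiber exactly once. So Minkowski's inequality gives
\[
\Big(\sum_{y\in X}|\chi(y\cdot g)-\chi(y)|^2\Big)^{1/2}\le\int_{\gamma_g}|d\chi|_p\,ds\le R\kappa.\qedhere
\]
\end{proof}

Let $K\subset M_1$ be compact. Choose simply connected open sets $U_1,\dots,U_N$ and non-negative $\beta_j\in C_c^\infty(U_j)$, with vanishing normal derivative along $\partial M_1$, such that $\Omega:=\{\sum_j\beta_j>0\}$ contains $K$. Near a boundary point, one can take a product of bump functions in boundary normal coordinates. On $\Omega$, the functions $\psi_j:=\beta_j/\sum_i\beta_i$ form a partition of unity, and their normal derivatives vanish.

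Fix a path from $x_0$ to a point of each $U_j$. Path lifting gives locally constant maps $\tau_j\colon p^{-1}(U_j)\to X$, which are bijective on each fiber. Over $x\in U_i\cap U_j$ we have $\tau_j=\tau_i\cdot g_{ij}(x)$, where $g_{ij}\colon U_i\cap U_j\to\pi_1(M_1,x_0)$ is locally constant and independent of $p$. Let $G$ be the finite set of values taken by the $g_{ij}$ on the compact sets $\supp\beta_i\cap\supp\beta_j$. For $\xi\in\mathcal U$, define a smooth function on $p^{-1}(\Omega)$ by
\[
\chi_\xi:=\sum_j(\xi\circ\tau_j)(\psi_j\circ p),
\]
where the $j$-th term is extended by zero. It vanishes outside a finite union of lifts of the sets $\supp\beta_j$. This union is disjoint from a given compact $L\subset M_2$ if $\xi$ vanishes on the finite set
\[
X_L:=\bigcup_j\tau_j\big(L\cap p^{-1}(\supp\beta_j)\big).
\]

\begin{lemma}\label{cutoff}
On $\Omega$ we have $\max\{1-\osc_G\xi,\,N^{-1/2}\}\le|\chi_\xi|_p\le1$. For any differential operator $D_1$ between bundles over $M_1$ and any smooth section $\eta$, we have on $\Omega$
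\[
\big|D_2(\chi_\xi\,p^*\eta)-\chi_\xi\,p^*(D_1\eta)\big|_p\le\osc_G\xi\,\sum_j\big|[D_1,\psi_j]\eta\big|.
\]
\end{lemma}

\begin{proof}
At $x\in\Omega$, only the indices $j$ with $x\in\supp\beta_j$ contribute. Let $i$ be one of them. The restrictions $\xi_j$ of $\xi\circ\tau_j$ to $p^{-1}(x)$ are non-negative unit vectors with $\|\xi_j-\xi_i\|\le\osc_G\xi$. The restriction of $\chi_\xi$ is the convex combination $\sum_j\psi_j(x)\xi_j$. Its norm is at most one, its distance from $\xi_i$ is at most $\osc_G\xi$, and its squared norm is at least $\sum_j\psi_j(x)^2\ge1/N$. This proves the first claim.

The functions $\xi\circ\tau_j$ are locally constant, and $\sum_j[D_1,\psi_j]=0$ on $\Omega$. Hence on $p^{-1}(x)$ the section in the second claim equals $\sum_j(\xi_j-\xi_i)\,([D_1,\psi_j]\eta)(x)$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\kappa>\kappa(p)$, and let $(L_n)$ be an exhaustion of $M_2$ by compact sets. By Lemma \ref{vector}, there exist $\xi_n\in\mathcal U$ vanishing on $X_{L_n}$ with $\osc_G\xi_n\le R\kappa$. The sections $\zeta_n:=\chi_{\xi_n}p^*\eta$ are smooth and compactly supported outside $L_n$. They belong to $\D(D_2)$, because the normal derivative of $\chi_{\xi_n}$ vanishes. The commutators $[D_1,\psi_j]$ have order at most $l-1$, so Lemma \ref{cutoff} gives
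\[
\|\zeta_n\|\ge\alpha:=\max\{1-R\kappa,N^{-1/2}\},\qquad
\|(D_2-\lambda)\zeta_n\|\le\|(D_1-\lambda)\eta\|+C_0R\kappa\|\eta\|_{H^{l-1}},
\]
where $C_0$ depends only on $D_1$, $K$ and the $\psi_j$. The unit vectors $\zeta_n/\|\zeta_n\|$ converge weakly to zero. Since $\alpha^{-1}\le\sqrt N$ and $\alpha^{-1}=1+(1-\alpha)/\alpha\le1+\sqrt NR\kappa$, Lemma \ref{weyl} yields the asserted estimate with $\kappa$ in place of $\kappa(p)$ and $C=\sqrt NR(1+C_0)$. Now let $\kappa\to\kappa(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}(i)]
If $\kappa(p)=0$, then $p$ is amenable by Lemma \ref{vector}.

For the converse we may pass to the interiors, since this does not change the action on $X$. Let $\xi_n\in\mathcal U$ satisfy $\osc_G\xi_n\to0$ for every finite $G$. By transitivity, $\xi_n(y)-\xi_n(y')\to0$ for all $y,y'\in X$. As $X$ is infinite and $\|\xi_n\|=1$, it follows that $\xi_n\to0$ pointwise. Given compact sets $K$ and $L$, we may therefore set $\xi_n$ equal to zero on $X_L$ and normalize it again, for large $n$, keeping $\osc_G\xi_n\to0$.

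Lemma \ref{cutoff}, with $D_1=d$ and $\eta=1$, shows that $|\chi_{\xi_n}|_p\to1$ and $|d\chi_{\xi_n}|_p\to0$ uniformly on $K$. Multiply $\chi_{\xi_n}$ by the lift of a function in $C_c^\infty(\Omega)$ which equals one near $K$. For any $\kappa>0$, the product lies in $C_c^\infty(M_2\smallsetminus L)$ and satisfies (\ref{def}) if $n$ is large.
\end{proof}

\subsection{First order and Schr\"odinger operators}

We return to manifolds without boundary, and endow $M_1$ with a measure with smooth positive density. Let $T_1$ be a first order operator from $E_1$ to $F_1$ as in Section \ref{prelim}, with symbol bounded by one. Set $A_i:=\overline T_i^{\,*}\overline T_i$ for $i=1,2$. This is the self-adjoint operator associated with the closure of the form $\|T_i\eta\|^2$ on $\Gamma_c(E_i)$.

Fix $\kappa>\kappa(p)$ and exhaustions $(K_n)$ of $M_1$ and $(L_n)$ of $M_2$ by compact sets. Let $\chi_n$ be the function given by Lemma \ref{normal} for $K_n$ and $L_n$. For $L^2$-sections of any bundle over $M_1$, define
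\[
J_n\eta:=\chi_n\,p^*\eta,\qquad\text{so that}\qquad J_n^*\zeta=p_*(\chi_n\zeta).
\]
Then $\|J_n\|\le1$, and $J_n\eta$ converges weakly to zero for every $\eta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{dom}
|J_n^*\zeta|\le|\zeta|_p.
\end{equation}
If $\eta$ is smooth and supported in $K_n$, then
\begin{equation}\label{comm}
J_n^*J_n\eta=\eta\qquad\text{and}\qquad\|T_2J_n\eta-J_nT_1\eta\|\le\kappa\|\eta\|,
\end{equation}
because $|[T_2,\chi_n]p^*\eta|_p\le|d\chi_n|_p\,|\eta|$. The same estimate holds for the formal adjoints.

\begin{theorem}\label{first}
Assume that $M_1$ is complete or that $T_1$ is of gradient type. Then
\[
\dist\big(\sqrt\lambda,\sqrt{\sigma_{\ess}(A_2)}\big)\le\kappa(p)\quad\text{for all }\lambda\in\sigma(A_1).
\]
\end{theorem}

\begin{proof}
Let $\lambda\in\sigma(A_1)$ and $a:=\sqrt\lambda$. If the claim fails, then we can choose $r>\kappa>\kappa(p)$ such that $I:=[a-r,a+r]$ is disjoint from $\sqrt{\sigma_{\ess}(A_2)}$. Let $J_n$ be as above.

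We first show that $I\subset(0,+\infty)$. For a unit vector $\eta\in\Gamma_c(E_1)$, apply Lemma \ref{weyl} to $A_2^{1/2}$, the number $0$ and the sections $J_n\eta$ with $n$ large. By (\ref{comm}), this gives $\lambda_0^{\ess}(A_2)^{1/2}\le\|T_1\eta\|+\kappa$. Taking the infimum over $\eta$, we obtain $\lambda_0^{\ess}(A_2)^{1/2}\le a+\kappa$. The left hand side is non-negative and not in $I$, so $a-r>0$.

Let $B_i$ be the self-adjoint operator on $L^2(E_i\oplus F_i)$ associated with $\overline T_i$ in Lemma \ref{susy}. Then $a\in\sigma(B_1)$, while the spectral projection $P$ of $B_2$ for $I$ has finite rank. Fix $g\in\D(B_1)$. By the spectral theorem, there exist $u_n=(u_n',u_n'')\in\D(B_2)$ with
\[
(B_2-a)u_n=(1-P)J_ng,\qquad\|u_n\|\le\|g\|/r.
\]
After passing to a subsequence, $J_n^*u_n$ converges weakly to some $v=(v',v'')$ with $\|v\|\le\|g\|/r$.

Let $\omega\in\Gamma_c(E_1\oplus F_1)$. For $n$ so large that $\supp\omega\subset K_n$, we have
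\begin{align*}
\langle J_n^*u_n,(B_1-a)\omega\rangle
&=\langle(B_2-a)u_n,J_n\omega\rangle-\langle u_n,(B_2J_n-J_nB_1)\omega\rangle\\
&=\langle g,\omega\rangle-\langle PJ_ng,J_n\omega\rangle-\langle u_n,(B_2J_n-J_nB_1)\omega\rangle.
\end{align*}
Since $P$ has finite rank, $PJ_ng\to0$. By (\ref{comm}), applied to $T_1$ and to $T_1^{\ad}$, we also have $\|(B_2J_n-J_nB_1)\omega\|\le\kappa\|\omega\|$. In the limit we get
\begin{equation}\label{weak}
\big|\langle v,(B_1-a)\omega\rangle-\langle g,\omega\rangle\big|\le\frac\kappa r\,\|g\|\,\|\omega\|.
\end{equation}
In particular, $v''\in\D(\overline T_1^{\,*})$, and $v'$ lies in the maximal domain of $T_1$.

We claim that $v'\in\D(\overline T_1)$. If $M_1$ is complete, this is Lemma \ref{domain}(i). Assume that $T_1$ is of gradient type. The sequences $(u_n)$ and $(B_2u_n)$ are bounded, so $(u_n')$ is bounded in the graph norm of $\overline T_2$. By (\ref{push}), the functions $f_n:=|u_n'|_p$ are bounded in $H_0^1(M_1)$, and a subsequence converges weakly to some $f\in H_0^1(M_1)$. By (\ref{dom}), we have $|J_n^*u_n'|\le f_n$. The set of pairs $(w,h)\in L^2(E_1)\times L^2(M_1)$ with $|w|\le h$ is closed and convex, hence weakly closed. Therefore $|v'|\le f$, and the claim follows from Lemma \ref{domain}(ii).

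Thus $v\in\D(B_1)$, and (\ref{weak}) says that $\|(B_1-a)v-g\|\le(\kappa/r)\|g\|$. It follows that
\[
\Big(1-\frac\kappa r\Big)\|g\|^2\le|\langle(B_1-a)v,g\rangle|=|\langle v,(B_1-a)g\rangle|\le\frac1r\,\|g\|\,\|(B_1-a)g\|.
\]
So $\|(B_1-a)g\|\ge(r-\kappa)\|g\|$ for every $g\in\D(B_1)$. This contradicts $a\in\sigma(B_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirac}]
By Lemma \ref{domain}(i), $D_1$ and $D_2$ are essentially self-adjoint. For a unit vector $\eta\in\Gamma_c(E_1)$, Lemma \ref{weyl} and (\ref{comm}) give
\[
\dist(\lambda,\sigma_{\ess}(\overline D_2))\le\|(D_1-\lambda)\eta\|+\kappa.
\]
If $\lambda\in\sigma(\overline D_1)$, the first term on the right can be made arbitrarily small, and $\kappa>\kappa(p)$ is arbitrary. For the Hodge Laplacian, apply Theorem \ref{first} to the restriction of $d+d^*$ to forms of the given degree.
\end{proof}

\begin{theorem}\label{bundle}
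Let $S_1=\nabla^*\nabla+W$, where $\nabla$ is a metric connection on a bundle $E_1\to M_1$ and $W$ is a smooth field of symmetric endomorphisms. Assume that $W\ge V$ for a smooth function $V$ such that $\Delta+V$ is non-negative. Then $S_1$ and $S_2$ are non-negative, and their Friedrichs extensions satisfy (\ref{est}).
\end{theorem}

\begin{proof}
Set $c:=\lambda_0(\Delta+V)\ge0$. By Proposition \ref{known}(i), there exists a smooth $\varphi>0$ with $\Delta\varphi=(c-V)\varphi$. Endow $M_1$ with the measure $\varphi^2d\!\Vol$, and consider the operator of gradient type
\[
T_1\eta:=\big(\nabla\eta,(W-V+c)^{1/2}\eta\big).
\]
By (\ref{renorm}), for $\eta\in\Gamma_c(E_1)$ we have
\[
\int_{M_1}\langle S_1(\varphi\eta),\varphi\eta\rangle\,d\!\Vol=\int_{M_1}|T_1\eta|^2\varphi^2\,d\!\Vol.
\]
Multiplication by $\varphi$ is a unitary map from the weighted to the unweighted $L^2$-space, and maps $\Gamma_c(E_1)$ onto itself. So it carries $A_1$ to the Friedrichs extension of $S_1$. In the same way, multiplication by $\varphi\circ p$ carries $A_2$ to the Friedrichs extension of $S_2$. The claim now follows from Theorem \ref{first}.
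\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The estimate (\ref{est}) is the scalar case of Theorem \ref{bundle}. Let $s$ be either of the two suprema in (\ref{dual}). For any Schr\"odinger operator $S_1$, the operator $S_1-\lambda_0(S_1)$ is non-negative and has $0$ in its spectrum. Its lift is non-negative as well, so $s\ge0$. Together with Proposition \ref{potential}, this gives $s\ge\kappa(p)^2$.

Suppose that (\ref{est}) holds for all non-negative Schr\"odinger operators with a constant $\kappa'$ in place of $\kappa(p)$. Applying it to $S_1-\lambda_0(S_1)$ and $\lambda=0$, we get $s\le\kappa'^2$. Hence $\kappa'\ge\kappa(p)$, and the choice $\kappa'=\kappa(p)$ gives (\ref{dual}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{amenable}]
After adding a constant to $S_1$, Theorem \ref{bundle} applies. Moreover, $\kappa(p)=0$ by Theorem \ref{size}(i), and the essential spectrum is closed.
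\end{proof}

\section{Coverings of complete and of closed manifolds}\label{complete}

\begin{proof}[Proof of Theorem \ref{size}(ii)]
Assume that $\delta(p)/2<\kappa(p)$, and choose $s$ and $c$ with $\delta(p)/2<s<\sqrt c<\kappa(p)$. Let $\rho$ and $L$ be as in Corollary \ref{weight}, and consider the measure $\nu:=(\rho\circ p)\,d\!\Vol$ on $M_2$. Its total mass is infinite, since $p$ is infinite sheeted. Choose $R$ with $\supp\rho\subset B(x,R)$. For $z\in B(x,R)$, path lifting gives a bijection from $p^{-1}(z)$ to $p^{-1}(x)$ which moves points by less than $R$. Therefore
\[
\nu(B(o,r))\le\#\big(p^{-1}(x)\cap B(o,r+R)\big),
\]
and $e^{-s\dist(o,\cdot)}\in L^2(\nu)$, because $2s>\delta(p)$.

Choose a smooth function $0\le\beta\le1$ on $M_2$ which vanishes near $L$ and equals one outside a compact set. For $r$ so large that this compact set lies in $B(o,r)$, set
\[
u_r:=\beta\min\{1,e^{s(r-\dist(o,\cdot))}\}\in L^2(\nu).
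\]
Then $|du_r|^2\le s^2u_r^2+|d\beta|^2$ almost everywhere. Since $M_2$ is complete, the Lipschitz functions $\max\{u_r-\varepsilon,0\}$ have compact support in $M_2\smallsetminus L$. By approximation, they satisfy the inequality of Corollary \ref{weight}. Letting $\varepsilon\to0$, we obtain
\[
(c-s^2)\int u_r^2\,d\nu\le\int|d\beta|^2\,d\nu.
\]
The right hand side is finite and independent of $r$, while the left hand side tends to infinity with $r$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}(iii)]
The first inequality follows from (\ref{dual}) with $V=0$. For the second, let $\Theta$ be the kernel of Lemma \ref{smooth} for $K=M_1$ and $\varepsilon=1$. It is positive near the diagonal. Since $M_1$ is compact and connected, some $n$-fold iterate of this kernel is positive everywhere, and so lies between constants $0<C_1\le C_2$. The numbers $n$, $C_1$ and $C_2$ do not depend on $p$.

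Let $\mu$ be a probability measure on $M_1$. Applying Lemma \ref{smooth} $n$ times, we get a density $\rho$ with $C_1\le\rho\le C_2$ and $\Lambda(\rho\,d\!\Vol)\ge2^{-n}\Lambda(\mu)$. By Proposition \ref{known}(ii),
\[
\lambda_0^{\ess}(M_2)\ge\frac{C_1}{C_2}\,\Lambda(\rho\,d\!\Vol)\ge\frac{C_1}{2^nC_2}\,\Lambda(\mu).
\]
It remains to take the supremum over $\mu$ and use Lemma \ref{minimax}.
\end{proof}

Over a closed manifold, a single number attached to the Laplacian of $M_2$ therefore controls the spectrum of every symmetric elliptic operator.

\begin{corollary}
Let $D_1$ be a symmetric elliptic operator of order $l\ge1$ over a closed manifold $M_1$. There exists a constant $C$, independent of the covering, such that
\[
\dist(\lambda,\sigma_{\ess}(D_2'))\le C\,(1+|\lambda|)^{1-1/l}\,\lambda_0^{\ess}(M_2)^{1/2}
\]
for every $\lambda\in\sigma(\overline D_1)$ and every self-adjoint extension $D_2'$ of $D_2$.
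\end{corollary}

\begin{proof}
Let $\eta$ be a unit eigensection for $\lambda$. The elliptic estimate and interpolation bound $\|\eta\|_{H^{l-1}}$ by a constant multiple of $(1+|\lambda|)^{1-1/l}$. Now apply Theorems \ref{general} and \ref{size}(iii).
\end{proof}

\section{Applications and examples}\label{examples}

A lower bound on the Ricci curvature gives a constant which is valid for all coverings.

\begin{corollary}\label{ricci}
Let $M_1$ be complete and of dimension $m$, with Ricci curvature at least $-(m-1)b^2$, where $b\ge0$. Then $\kappa(p)\le(m-1)b/2$. In particular, the estimates of Theorems \ref{main}, \ref{dirac} and \ref{bundle} hold with this constant.
\end{corollary}

\begin{proof}
Balls of a small fixed radius around the points of a fiber are disjoint and have the same volume. Bishop's volume comparison gives $\delta(p)\le(m-1)b$, and Theorem \ref{size}(ii) applies.
\end{proof}

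\begin{example}
Let $p\colon\mathbb H^m\to M_1$ be the universal covering of a complete hyperbolic manifold of finite volume. Then $\lambda_0(M_1)=0$ and $\lambda_0^{\ess}(\mathbb H^m)=(m-1)^2/4$. By (\ref{dual}) and Corollary \ref{ricci}, we have $\kappa(p)=(m-1)/2$. So equality can occur in that corollary and in Theorem \ref{size}(ii).
\end{example}

Next we show that, over a fixed base, $\kappa(p)$ can be positive and arbitrarily small.

\begin{example}
Cut a closed orientable surface $M_1$ of genus three along a non-separating simple closed curve, and glue $n$ copies of the result cyclically. This gives an $n$-sheeted covering space $N$ of $M_1$. Two disjoint simple closed curves in the first copy, whose union does not separate it, define an epimorphism from $\pi_1(N)$ onto the free group of rank two. Let $M_2\to N$ be the corresponding normal covering and $p\colon M_2\to M_1$ the composition. Then $\lambda_0(M_2)>0$ by \cite{Br1,P2}. On the other hand, $M_2$ contains infinitely many disjoint lifts of the chain formed by the other $n-1$ copies. Test functions on these chains show that $\lambda_0^{\ess}(M_2)=O(n^{-2})$. By Theorem \ref{size}(iii), $0<\kappa(p)=O(1/n)$.
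\end{example}

We end with the example announced in the Introduction. Its singular end imposes a Dirichlet condition on both components of a section in the Fourier mode zero, but not in the nearby modes. The base sees the mode zero, whereas on the covering space it has measure zero.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $M_2:=(0,+\infty)\times\R$ and $M_1:=(0,+\infty)\times(\R/2\pi\mathbb Z)$, with the metric $dx^2+x^4d\theta^2$. Multiplication by $x$ identifies the $L^2$-spaces of the Riemannian measure with those of $dx\,d\theta$, and preserves test functions and principal symbols. We work with the measure $dx\,d\theta$ and with complex valued functions. On both surfaces, consider $T^\pm:=\partial_x+x\pm ix^{-2}\partial_\theta$ and
\[
D(u_+,u_-):=\big((T^+)^{\ad}T^+u_++u_-,\ (T^-)^{\ad}T^-u_-+u_+\big).
\]
We write $D_1$ and $D_2$ for this operator on $M_1$ and $M_2$. It is symmetric and has the principal symbol of the Laplacian. It is therefore of the form $\nabla^*\nabla+W$, with $\nabla$ metric and $W$ Hermitian. With $T:=T^+\oplus T^-$, its quadratic form is
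\[
q(u)=\|Tu\|^2+2\operatorname{Re}\langle u_+,u_-\rangle\ge-\|u\|^2,
\]
and the form domain of its Friedrichs extension is $\D(\overline T)$. On the Fourier mode $e^{ik\theta}$, the operators $T^\pm$ act as $T_{\pm k}$, where
\[
T_k:=\partial_x+w_k,\qquad w_k(x):=x-k/x^2.
\]

The function $f_0(x):=xe^{-x^2/2}$ satisfies $T_0^{\ad}T_0f_0=-f_0''+(x^2-1)f_0=2f_0$. It vanishes at $0$ and decays rapidly, so the section $u:=(f_0,-f_0)$ over $M_1$ lies in the form domain. Since $D_1u=u$, we have $1\in\sigma(D_1^{(F)})$.

It remains to show that $1\notin\sigma(D_2^{(F)})$. For $f\in C_c^\infty(0,+\infty)$ and any smooth real function $g$, expanding $\|f'+gf\|^2\ge0$ gives
\[
\|f'\|^2\ge\int(g'-g^2)|f|^2.
\]
Let $k>0$. We have $w_{-k}^2-w_{-k}'\ge x^2-1$, and $g=x-1/x$ satisfies $g'-g^2=3-x^2$. Hence
\begin{equation}\label{minus}
\|T_{-k}f\|^2=\|f'\|^2+\int(w_{-k}^2-w_{-k}')|f|^2\ge2\|f\|^2.
\end{equation}
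With $g=w_k-1/x$ we get
\[
\|T_k^{\ad}f\|^2=\|f'\|^2+\int(w_k^2+w_k')|f|^2\ge\int\Big(2w_k'+\frac{2w_k}x\Big)|f|^2=\int\Big(4+\frac{2k}{x^3}\Big)|f|^2\ge4\|f\|^2.
\]
The weak solutions of $T_kh=0$ are the multiples of $h_k(x):=\exp(-x^2/2-k/x)$, which is square-integrable. So $T_k^{\ad}(C_c^\infty(0,+\infty))$ is a dense subspace of $h_k^\perp$. For test functions $f$ and $\phi$, the last estimate gives $|\langle f,T_k^{\ad}\phi\rangle|\le\frac12\|T_kf\|\,\|T_k^{\ad}\phi\|$. Therefore
\begin{equation}\label{plus}
\|T_kf\|\ge2\dist(f,\C h_k).
\end{equation}

Denote by $\hat u(\cdot,k)$ the unitary Fourier transform in $\theta$ of $u\in L^2(M_2,\C^2)$. Let $\mathcal N$ be the closed subspace of all $u$ such that $\hat u(\cdot,k)$ is a multiple of $(h_k,0)$ for almost all $k>0$, and a multiple of $(0,h_{-k})$ for almost all $k<0$. Those $u$ for which the multiple is given by a function in $C_c^\infty(\R\smallsetminus\{0\})$ are dense in $\mathcal N$. They are smooth and satisfy $Tu=0$. Together with their derivatives, they decay faster than any power as $x\to0$, $x\to\infty$ and $|\theta|\to\infty$, so cutting them off shows that they lie in $\ker\overline T$. Thus $\mathcal N\subset\ker\overline T$. By Plancherel's theorem, $\langle u_+,u_-\rangle=0$ for $u\in\mathcal N$, and so $q=0$ on $\mathcal N$.

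Write $u\in\D(\overline T)$ as $u=u'+u''$, with $u'\in\mathcal N$ and $u''\perp\mathcal N$. Then $u''\in\D(\overline T)$ and $\overline Tu''=\overline Tu$. Assume first that $u$ is smooth and compactly supported. For $k>0$, the norms of the two components of $\widehat{u''}(\cdot,k)$ are
\[
s_+=\dist(\hat u_+(\cdot,k),\C h_k),\qquad s_-=\|\hat u_-(\cdot,k)\|.
\]
By (\ref{minus}) and (\ref{plus}), the mode $k$ contributes at least
\[
4s_+^2+2s_-^2-2s_+s_-\ge\tfrac32(s_+^2+s_-^2)
\]
to $q(u'')$. The same holds for $k<0$, with the components interchanged. Hence $q(u'')\ge\frac32\|u''\|^2$. The map $u\mapsto u''$ is continuous in the graph norm, so this inequality extends to all $u\in\D(\overline T)$.

Finally, let $u\in\D(D_2^{(F)})$. The mixed terms cancel in the real part, and we obtain
\[
\operatorname{Re}\big\langle(D_2^{(F)}-1)u,\,u''-u'\big\rangle=\big(q(u'')-\|u''\|^2\big)-\big(q(u')-\|u'\|^2\big)\ge\tfrac12\|u\|^2.
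\]
Since $\|u''-u'\|=\|u\|$, this gives $\|(D_2^{(F)}-1)u\|\ge\frac12\|u\|$. So $1\notin\sigma(D_2^{(F)})$.
\end{proof}

In this example, the quadratic form of $D_1+1$ is the squared norm of $(T^+u_+,T^-u_-,u_++u_-)$, and this first order operator has symbol bounded by one. Since $\kappa(p)=0$, Theorem \ref{first} fails if neither of its two hypotheses is imposed.

\end{document}
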